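# Central limit theorems for scrambled Sobol' points and other digital nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scrambled Sobol' points are a standard tool for numerical integration. The known central limit theorem for scrambled nets, however, requires the quality parameter $t=0$, which in base 2 allows at most three dimensions. This paper treats scrambling as a stratified randomized experiment with many small strata, and proves asymptotic normality for digital nets in every base and dimension and for every fixed $t$. The result covers every nonconstant integrand with square-integrable mixed derivatives, as well as integrands with jumps or kinks. We determine the exact order of the variance in each case. For nets that are not digital, normality can fail even for a polynomial, but every limit law is a normal scale mixture. Consequently, Student's interval from a fixed number of replicates is asymptotically exact for digital nets and, at the usual levels, conservative for all nets.

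## 1. Introduction

Randomized quasi-Monte Carlo estimates an integral by averaging over a randomized, evenly spread point set. Owen (1995) introduced nested uniform scrambling of $(t,m,s)$-nets for this purpose. The estimator is unbiased, and its variance for smooth integrands is $O\{n^{-3}(\log n)^{s-1}\}$ (Owen, 1997a,b, 1998). Its error is usually assessed by applying Student's interval to a few independent replicates. This works well in simulations (L'Ecuyer et al., 2023). It needs a separate justification, because errors of other randomized rules are not asymptotically normal (L'Ecuyer et al., 2010).

Loh (2003) proved a central limit theorem for scrambled nets with $t=0$ and integrands whose full mixed derivative is Hölder continuous and not identically zero. Basu and Mukherjee (2017) extended it to geometric nets, again with $t=0$. Such nets exist for large $m$ only if $s\le b+1$, where $b$ is the base, so these results exclude Sobol' points in all but the lowest dimensions. Other limit theorems let the number of replicates diverge (Nakayama and Tuffin, 2024) or replace the net by stratification along a Hilbert curve (He and Zhu, 2019). To our knowledge, asymptotic normality has remained open for $t>0$, and for nonsmooth integrands in several dimensions even when $t=0$.

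Our approach has a parallel in the design of experiments. Wang, Wang and Liu (2020) analysed stratified rerandomization by first proving a normal approximation that places no restriction on the number or sizes of the strata, and then conditioning. Each level of a nested scramble is a stratified randomization: the strata are $b$-adic intervals, and the $b$ parts of each stratum are permuted independently. We condition on the leading digits and prove a many-strata limit theorem for the remaining ones. Two new difficulties arise. The stratifications of different coordinates cross each other, and for $t>0$ the stratum-specific variances are not determined by the net parameters.

We show that the conditional law is approximately normal and that its variance cannot degenerate. For digital nets this variance is nonrandom, which gives the central limit theorem. For other nets it can remain random, and we give an explicit counterexample to normality. We then obtain confidence intervals for all nets, and the limit law of nets that are rerandomized to balance control variates. All proofs are in the Supplementary Material.

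## 2. Framework, notation, and scrambled nets

Fix integers $b\ge2$, $s\ge1$ and $t\ge0$, and let $n=b^m\to\infty$. We identify a number in $[0,1]$ with a string of base-$b$ digits. A *shape* is a vector $k\in\{0,1,\dots\}^s$. Its support is the set of its nonzero coordinates, and $|k|=\sum_jk_j$. A *box of shape $k$* is obtained by fixing the first $k_j$ digits of coordinate $j$, for each $j$.

Points $a_1,\dots,a_n\in[0,1]^s$ form a $(t,m,s)$-*net* if every box with $|k|=m-t$ contains $b^t$ of them. A box with $|k|\le m-t$ then contains exactly $b^{m-|k|}$ points, and any other box contains at most $b^t$.

Call the net *homogeneous* if, for each shape $k$, the number of points in the box of shape $k$ containing $a_i$ does not depend on $i$. This is closely related to the complete quasi-equidistribution of Wiart et al. (2021). Two classes of nets are homogeneous.

1. Digital nets, whose digits are linear functions of an index in $\mathbb F_b^m$. The indices in a nonempty box form a coset of a subspace determined by $k$. This class includes the first $b^m$ points of the Sobol', Faure and Niederreiter sequences, for which $t$ does not depend on $m$ (Niederreiter, 1992).
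2. Nets with $t=0$, for which the number is $\max(b^{m-|k|},1)$.

Let $\pi_{j,w}$ be independent uniform permutations of $\{0,\dots,b-1\}$, indexed by coordinates $j$ and finite words $w$. The $N$th digit of the scrambled coordinate $X_{ij}$ is obtained by applying $\pi_{j,w}$ to the $N$th digit of $a_{ij}$, where $w$ consists of the first $N-1$ digits of $a_{ij}$. The permutations of coordinate $j$ with $|w|=N-1$ form *layer* $(j,N)$. Each $X_i$ is uniform on the cube, and $X_1,\dots,X_n$ is again a net. Write
$$
\mu(f)=\int f,\qquad \hat\mu(f)=\frac1n\sum_{i=1}^nf(X_i),\qquad S=n\{\hat\mu(f)-\mu(f)\}.
$$

In one variable, let $\mathsf E_N$ average over the intervals of length $b^{-N}$. Put $\Delta_0=\mathsf E_0$ and $\Delta_N=\mathsf E_N-\mathsf E_{N-1}$. For a shape $k$, put $\Delta_k=\bigotimes_j\Delta_{k_j}$. Then, in $L^2$,
$$
S=\sum_{k\ne0}S_k,\qquad S_k=\sum_{i=1}^n\Delta_kf(X_i).
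$$
Positive constants $c,C$ may depend on $b,s,t,f$, but not on $m$ or the net.

## 3. Asymptotic normality under crossed stratified randomization

Let $\mathcal F_r$ be generated by the layers $(j,N)$ with $N\le r$. A shape $k\neq0$ is *$r$-deep* if all its nonzero entries exceed $r$. Let $1_N(a,a')$ indicate that $a$ and $a'$ share their first $N$ digits, and define
$$
\gamma_0=1,\qquad \gamma_N=\frac{b1_N-1_{N-1}}{b-1},\qquad G_k(i)=\sum_{i'=1}^n\prod_{j=1}^s\gamma_{k_j}(a_{ij},a_{i'j}).
$$
For an $r$-deep shape $k$, let $Q$ range over the boxes that fix $r$ digits in each coordinate of the support of $k$. The *stratum-specific gain* $\Gamma_k(Q)$ is the average of $G_k(i)$ over those $i$ with $X_i\in Q$. It is $\mathcal F_r$-measurable. Let $\mathcal L(k)$ be the set of shapes $l$ with the same support as $k$ and with $k_j-t\le l_j\le k_j$ on that support.

**Proposition 1.** *Let $0\le r\le(m-t)/s$, let $f\in L^2$, and let $k$ be $r$-deep.*

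*(a) Given $\mathcal F_r$, the variables $S_k$ of distinct $r$-deep shapes are centred and uncorrelated, and*
$$
E(S_k^2\mid\mathcal F_r)=n\sum_Q\Gamma_k(Q)\int_Q(\Delta_kf)^2 .
$$

*(b) We have $0\le\Gamma_k(Q)\le b^{t+s}$, and $\Gamma_k(Q)=0$ if $|k|\le m-t$. For a homogeneous net, $\Gamma_k(Q)$ is a nonrandom number $\Gamma_k$ that does not depend on $Q$ or $r$.*

*(c) If $|k|=m+1$ and the nonzero entries of $k$ exceed $r+t$, then for every $Q$ some $l\in\mathcal L(k)$ satisfies $\Gamma_l(Q)\ge(t+1)^{-s}/2$.*

**Remark 1.** For $r=0$, part (a) and the bounds in (b) are versions of results of Owen (1997a, 1998). When $t>0$, individual gains can vanish although $|k|>m$. Part (c) shows that neighbouring gains cannot all be small. It replaces the exact gain formula available when $t=0$.

Next consider a set $\mathcal V$ of at most $M$ strata, divided into classes $\mathcal V_1,\dots,\mathcal V_s$. The strata carry independent randomizations $\omega_v$. Let $e$ range over the $d$-element subsets of $\mathcal V$ with at most one member in each class. Let $T_e$ be a function of $(\omega_v)_{v\in e}$ whose integral over any one argument is zero.

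**Proposition 2.** *Suppose that $2\le d\le s$ and that $\sum_{e\supset g}\|T_e\|_4\le A$ for every set $g$ of $d-1$ strata. Then $W=M^{-(d-1)/2}\sum_eT_e$ satisfies*
$$
\big|Ee^{i\theta W}-e^{-\theta^2EW^2/2}\big|\le C(s,A)(1+\theta^4)M^{-1/2}\qquad(\theta\in\mathbb R).
$$

**Remark 2.** Given the earlier classes, each class contributes a sum of independent stratum terms, as in Wang, Wang and Liu (2020). The hypothesis makes the conditional variance of that sum concentrate. The fourth-moment calculation follows the ideas of de Jong (1990).

## 4. Asymptotics of scrambled nets

We consider two classes of integrands. For $u\subset\{1,\dots,s\}$, write $\partial^u=\prod_{j\in u}\partial_j$.

**Condition 1.** The function $f$ is nonconstant and all weak derivatives $\partial^uf$ are square integrable. Let $h_u$ be the integral of $\partial^uf$ over the coordinates outside $u$, and let $d\ge1$ be the largest $|u|$ with $h_u\ne0$. Put $v_n=n^{-3}m^{d-1}$.

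A bounded measurable function has *bounded line variation* if its total variation along axis-parallel lines is uniformly bounded. We write $\psi_+^0=1\{\psi>0\}$ and $\psi_+^1=\max(\psi,0)$.

**Condition 2.** We have $s\ge2$, and the following hold for $\beta=0$ (a jump) or $\beta=1$ (a kink).

(a) If $\beta=0$, then $f$ has bounded line variation. If $\beta=1$, then $f$ is Lipschitz and each $\partial_jf$ has a version with bounded line variation.

(b) Near some interior point $z_0$, we have $f=g_0+g_1\psi_+^\beta$ with $g_0\in C^\beta$, $g_1\in C^0$ and $\psi\in C^1$. Moreover, $\psi(z_0)=0$, $g_1(z_0)\ne0$, and $\partial_j\psi(z_0)\ne0$ for every $j$.

Put $v_n=n^{-1-(2\beta+1)/s}$.

**Remark 3.** Condition 1 needs no continuity of the derivatives and allows the full mixed derivative to vanish. Condition 2 holds for the indicator of any convex body with $C^1$ boundary inside the open cube. It also holds for $1\{\psi>0\}$ and $\max(\psi,0)$ when $\psi$ is a polynomial with an interior zero at which none of its partial derivatives vanishes.

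**Theorem 1.** *Under Condition 1 or 2, every sequence of $(t,m,s)$-nets satisfies $cv_n\le\operatorname{var}\{\hat\mu(f)\}\le Cv_n$ for all large $m$.*

The main content of Theorem 1 is the lower bound for arbitrary $t$. For upper bounds, see Owen (1997b, 1998) in the smooth case and He and Wang (2015) in the discontinuous case. Define the standardized error
$$
Z_n=\{\hat\mu(f)-\mu(f)\}\big/[\operatorname{var}\{\hat\mu(f)\}]^{1/2}.
$$

### 4.1. Homogeneous nets

**Theorem 2.** *Under Condition 1 or 2, $Z_n$ converges in distribution to $\mathcal N(0,1)$ for every sequence of homogeneous $(t,m,s)$-nets. In particular, this holds for scrambled Sobol' points in every dimension.*

Since nets with $t=0$ are homogeneous, Theorem 2 contains the asymptotic normality proved by Loh (2003).

The limiting covariances have a simple form. Write $\partial=\partial_1\cdots\partial_s$, and let $V_n$ be the variance of $\hat\mu$ for the integrand $\prod_j(x_j-1/2)$.

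**Corollary 1.** *If the nets are homogeneous and $f_0,\dots,f_p$ satisfy Condition 1, then $V_n^{-1/2}\{\hat\mu(f_i)-\mu(f_i)\}_{i=0}^p$ converges in distribution to $\mathcal N(0,\Sigma)$, where $\Sigma_{ii'}=\int\partial f_i\,\partial f_{i'}$. Its covariance matrix also converges to $\Sigma$.*

We can therefore rerandomize a net. Treat $f_1,\dots,f_p$ as control variates with known integrals. Let $D_n^2$ be the Mahalanobis distance of their error vector from zero, and repeat the scrambling until $D_n^2<a$, for a fixed $a>0$.

**Corollary 2.** *In Corollary 1, suppose that $\partial f_0\neq0$ and that $\partial f_1,\dots,\partial f_p$ are linearly independent. Let $\eta\in[0,1]$ be the fraction of $\|\partial f_0\|_2^2$ explained by projection on their span. Then $\operatorname{pr}(D_n^2<a)\to\operatorname{pr}(\chi_p^2<a)$. Given $D_n^2<a$, the variable $Z_n$ for $f_0$ converges in distribution to*
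$$
(1-\eta)^{1/2}\epsilon_0+\eta^{1/2}L_{p,a}.
$$
*Here $\epsilon_0\sim\mathcal N(0,1)$, and the independent variable $L_{p,a}$ is the first coordinate of a standard normal $p$-vector conditioned to have squared norm below $a$.*

**Remark 4.** This law has the form found for experiments by Li et al. (2018) and Wang, Wang and Liu (2020). Here the gain is governed by the mixed derivatives. This agrees with the observation of Hickernell et al. (2005) that good control variates for Monte Carlo need not be good for quasi-Monte Carlo.

### 4.2. General nets

**Theorem 3.** *Under Condition 1 or 2, consider any sequence of $(t,m,s)$-nets. Every subsequence has a further subsequence along which $Z_n$ converges in distribution to $\sigma\epsilon_0$, where $\sigma\ge c$ is a random variable independent of $\epsilon_0\sim\mathcal N(0,1)$.*

The scale $\sigma$ can be random, so homogeneity cannot be dropped from Theorem 2.

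**Proposition 3.** *There are $(2,m,2)$-nets in base 2 such that, for $f(x)=x_1^2x_2$, the law of $Z_n$ converges to*
$$
\tfrac12\mathcal N(0,19/12)+\tfrac12\mathcal N(0,5/12).
$$

Inference remains valid in spite of this example. Fix $R\ge2$, and let $\bar\mu$ and $\hat s^2$ be the sample mean and variance of the estimates from $R$ independent scramblings.

**Corollary 3.** *Under Condition 1 or 2, the coverage probability of $\bar\mu\pm t_{R-1,1-\alpha/2}\,\hat s/R^{1/2}$ converges to $1-\alpha$ for homogeneous nets. For arbitrary nets and $\alpha\le0.08$, its lower limit is at least $1-\alpha$.*

## 5. Conclusion

Treating a scramble as a stratified experiment settles the central limit problem for digital nets and the integrands above. It also shows that the net property alone does not imply normality, although it does imply validity of Student's interval at the usual levels.

Our results keep the dimension fixed and give no uniform rate of convergence. They do not cover integrands with unbounded singularities or linear matrix scrambling. For smooth integrands with $d\ge2$, the number $M$ in our application of Proposition 2 is only of order $\log n$, so convergence may be slow. Sharp rates would be a useful next step.

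# Supplementary material

## A. Proof of results

### A.1. Some lemmas

**Lemma S.1.** *If $D_v$ are independent and centred, and $U=\sum_vED_v^2$, then*
$$
\big|Ee^{i\theta\sum_vD_v}-e^{-\theta^2U/2}\big|\le|\theta|^3\sum_vE|D_v|^3+\theta^4\sum_v(ED_v^2)^2 .
$$

*Proof.* Compare the two products factor by factor, using Taylor's formula. ∎

**Lemma S.2.** *Let $T=\sum_{w_1,\dots,w_d}H_{w_1,\dots,w_d}(\pi_{j_1,w_1},\dots,\pi_{j_d,w_d})$ be a finite sum, where $j_1,\dots,j_d$ are distinct and every summand is centred in each argument. Then $\|T\|_4\le C(b,d)\|T\|_2$.*

*Proof.* If variables $Y_w$ are independent and centred given some $\sigma$-field, expansion and the Cauchy–Schwarz inequality give $\|\sum Y_w\|_4^2\le3^{1/2}\sum\|Y_w\|_4^2$. Apply this to $w_1,\dots,w_d$ in turn, each time conditioning on the other coordinates. This gives $\|T\|_4^2\le3^{d/2}\sum\|H\|_4^2$.

Each $H$ is a function on a uniform space with $(b!)^d$ atoms, so $\|H\|_4^2\le(b!)^{d/2}\|H\|_2^2$. The summands are orthogonal, which completes the proof. ∎

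**Lemma S.3** (Bakirov and Székely, 2006; see Ibragimov and Müller, 2010, Theorem 1). *For $R\ge2$ independent normal observations with a common mean and arbitrary positive variances, the two-sided Student test of nominal level $\alpha\le0.08$ has size at most $\alpha$.*

### A.2. Crossed stratified randomization

#### A.2.1. Proof of Proposition 1

(a) Suppose that $k_j>r$. Given all permutations outside layer $(j,k_j)$, the $k_j$th digit of $X_{ij}$ is uniform. Hence $S_k$ has conditional mean zero. If $l_j<k_j$, then $S_l$ does not depend on this layer. This proves centring and orthogonality.

In one variable, let $g,g'$ lie in the range of $\Delta_N$, where $N>r$. Let $X,X'$ be the scrambled versions of $a,a'$, and let $I$ be the interval of length $b^{-r}$ containing $X$. Then
$$
E\{g(X)g'(X')\mid\mathcal F_r\}=\gamma_N(a,a')\,|I|^{-1}\int_Igg'.
$$
There are three cases to check.

- If $a,a'$ share $N$ digits, then $X,X'$ lie in the same interval of length $b^{-N}$, uniformly distributed within $I$.
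- If they share exactly $N-1$ digits, they occupy two distinct uniform children of a uniform parent. Since $g$ sums to zero over the children, the factor is $-1/(b-1)$.
- Otherwise their $N$th digits come from different permutations, and the expectation is zero.

The coordinates are scrambled independently, so the identity extends to tensor products by bilinearity. Sum over $i,i'$ and use that $Q$ contains $n|Q|$ points.

(b) Nonnegativity follows by applying (a) to a nonzero function in the range of $\Delta_k$ supported on $Q$.

Expanding the product expresses $G_k(i)$ as a fixed linear combination of the numbers of points in boxes containing $a_i$. This proves the claim about homogeneous nets. If $0<|k|\le m-t$, these numbers are proportional to the volumes, and each nonzero $k_j$ contributes the factor $b\cdot b^{-k_j}-b^{1-k_j}=0$.

If $|k|>m-t$, then $|G_k(i)|$ is at most the number of points in a box of shape $((k_j-1)_+)_j$. That number is at most $b^{t+s}$.

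(c) Let $u$ be the support of $k$. For $j\in u$, telescoping gives
$$
b^{k_j}1_{k_j}=b^r1_r+\sum_{l_j=r+1}^{k_j}(b-1)b^{l_j-1}\gamma_{l_j}.
$$
Evaluate this at $(a_{ij},a_{i'j})$, multiply over $j\in u$, and sum over $i'$. The left side is at least $b^{m+1}$, from the term $i'=i$.

Index the terms on the right by $l$, with $l_j=r$ denoting the first summand. The term with all $l_j=r$ equals $n$. Every other term with $|l|\le m-t$ vanishes, by the calculation in (b). Each remaining term has $l\in\mathcal L(k)$ and equals $G_l(i)$ times a positive weight of at most $b^{m+1}$.

Averaging over $X_i\in Q$ and using nonnegativity gives $\sum_{l\in\mathcal L(k)}\Gamma_l(Q)\ge1-1/b$. Finally, $|\mathcal L(k)|\le(t+1)^s$. ∎

#### A.2.2. Proof of Proposition 2

Put $\alpha_e=\|T_e\|_4$. Then $\alpha_e\le A$, and $\sum_{e\supset g}\alpha_e\le AM^{d-1-|g|}$ whenever $|g|<d$.

Call $(e_1,\dots,e_4)$ *linked* if every stratum in its union is covered at least twice, and the quadruple does not consist of two disjoint sets, each repeated twice. We claim that
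$$
\sum_{\text{linked}}\alpha_{e_1}\alpha_{e_2}\alpha_{e_3}\alpha_{e_4}\le CM^{2d-3}.\tag{S.1}
$$
There are boundedly many intersection patterns. Fix one, with $N\le2d$ strata in the union, and choose the four sets successively in any order. A set that brings $x\ge1$ new strata contributes at most $CM^{x-1}$. A set that brings none contributes at most $C$. The sum is thus at most $CM^{N-\kappa}$, where $\kappa$ counts the sets that bring new strata.

- If all four sets coincide, then $N-\kappa=d-1\le2d-3$.
- If they do not and $N<2d$, then $\kappa\ge2$.
- If $N=2d$, some two distinct sets intersect, since the quadruple is linked. Their union has fewer than $2d$ elements, so choosing them first gives $\kappa\ge3$.

This proves (S.1).

Let $D_v$ be $M^{-(d-1)/2}$ times the sum of the $T_e$ whose member of highest class is $v$. By orthogonality, $\sum_vED_v^2=EW^2\le A^2$. Moreover,
$$
\sum_vED_v^4\le C/M,\qquad\operatorname{var}\Big(\sum_{v\in\mathcal V_j}D_v^2\Big)\le C/M.\tag{S.2}
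$$
To see this, expand both expressions. A term vanishes if some stratum is covered only once. In the first expansion, all four sets intersect, so the surviving quadruples are linked. In the second, the terms are $\operatorname{cov}(T_{e_1}T_{e_2},T_{e_3}T_{e_4})$ with $e_1\cap e_2\ne\emptyset$ and $e_3\cap e_4\ne\emptyset$. Two disjoint repeated sets then force $e_1=e_2$ and $e_3=e_4$, and the covariance is zero. Hölder's inequality and (S.1) give (S.2). By the Cauchy–Schwarz inequality, also $\sum_vE|D_v|^3\le CM^{-1/2}$.

Let $\mathcal G_j$ be generated by the first $j$ classes. Given $\mathcal G_{j-1}$, the $D_v$ with $v\in\mathcal V_j$ are independent and centred. The sum $U_j$ of their conditional variances satisfies $\operatorname{var}(U_j)\le C/M$, by (S.2). Lemma S.1 therefore gives
$$
E\Big|E\big(e^{i\theta\sum_{v\in\mathcal V_j}D_v}\mid\mathcal G_{j-1}\big)-e^{-\theta^2EU_j/2}\Big|\le C(1+\theta^4)M^{-1/2}.
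$$
Apply this for $j=s,s-1,\dots,1$, and use $\sum_jEU_j=EW^2$. ∎

### A.3. Conditional normal approximation

Put $\rho^2=n^2v_n$.

**Lemma S.4.** *Under Condition 1 or 2, we have $ES^2\le C\rho^2$, and there is $c_0>0$ with the following property. For each $\varepsilon>0$ and all large $m$, there are $r\le(m-t)/s$ and a function $\tilde f$, a finite sum of components of $r$-deep shapes, such that*
$$
T=\sum_i\tilde f(X_i),\qquad U=\rho^{-2}E(T^2\mid\mathcal F_r)
$$
*satisfy:*

*(i) $E(S-T)^2\le\varepsilon\rho^2$;*

*(ii) $U\ge c_0$;*

*(iii) $|E(e^{i\theta T/\rho}\mid\mathcal F_r)-e^{-\theta^2U/2}|\le\varepsilon$ for $|\theta|\le1/\varepsilon$.*

#### A.3.1. Proof of Lemma S.4 under Condition 1

Here $\rho^2=m^{d-1}/n$.

**Step 1: approximation.** Let $J$ denote integration from $0$ in one variable. For $k$ with support $u$ and $h\in L^2([0,1]^u)$, put $\Delta_k[h]=(\bigotimes_{j\in u}\Delta_{k_j}J)h$. Since $\Delta_N$ annihilates constants for $N\ge1$, we have $\Delta_kf=\Delta_k[h_u]$. Poincaré's inequality on intervals gives $\|\Delta_k[h]\|_2\le b^{s-|k|}\|h\|_2$.

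By Proposition 1 with $r=0$, for any set $\mathcal K$ of shapes with support $u$,
$$
E\Big\{\sum_{k\in\mathcal K}\sum_i\Delta_k[h](X_i)\Big\}^2\le Cn\|h\|_2^2\sum_{k\in\mathcal K,\ |k|>m-t}b^{-2|k|}\le Cn^{-1}m^{|u|-1}\|h\|_2^2.\tag{S.3}
$$
Hence $ES^2\le C\rho^2$.

Fix $r$. Let $h_u^r$ be the average of $h_u$ over cubes of side $b^{-r}$, and let $\mathcal K_u$ consist of the $r$-deep shapes with support $u$ and $|k|\le2m$. Set
$$
\tilde f=\sum_{|u|=d}\ \sum_{k\in\mathcal K_u}\Delta_k[h_u^r].
$$
By (S.3), supports of size less than $d$ contribute $o(\rho^2)$ to the variance, and so do shapes with $|k|>2m$. Shapes that are not $r$-deep also contribute $o(\rho^2)$. Indeed, for $d\ge2$ only $O(rN^{d-2})$ of them have $|k|=N$, and for $d=1$ none has $|k|>m-t$ once $m$ is large. Therefore
$$
\limsup_m\rho^{-2}E(S-T)^2\le C\sum_{|u|=d}\|h_u-h_u^r\|_2^2 .
$$
Taking $r$ large proves (i).

**Step 2: conditional variance.** Write $x_j^{(N)}$ for the $N$th digit of $x_j$. For $k\in\mathcal K_u$, averaging a linear function over the relevant intervals gives
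$$
\Delta_k[h_u^r](x)=h_u^r(x)\prod_{j\in u}b^{-k_j}\Big(x_j^{(k_j)}-\frac{b-1}2\Big).\tag{S.4}
$$
By Proposition 1(a),
$$
\rho^2U=n\Big(\frac{b^2-1}{12}\Big)^d\sum_{|u|=d}\sum_Q\Big\{\sum_{k\in\mathcal K_u}\Gamma_k(Q)b^{-2|k|}\Big\}\int_Q(h_u^r)^2.\tag{S.5}
$$
For large $m$, at least $cm^{d-1}$ shapes with support $u$ satisfy the hypothesis of Proposition 1(c), where $c$ does not depend on $r$. Each shape $l$ belongs to at most $(t+1)^s$ of the sets $\mathcal L(k)$. The expression in braces is thus at least $cm^{d-1}n^{-2}$. Hence $U\ge c\sum_{|u|=d}\|h_u^r\|_2^2$, and (ii) follows for large $r$. Proposition 1(b) also gives $U\le C$.

**Step 3: normality.** Condition on $\mathcal F_r$, which fixes every $h_u^r(X_i)$. Put $T_k=\sum_i\Delta_k[h_u^r](X_i)$. By (S.4), $T_k$ depends only on the layers $(j,k_j)$ with $j\in u$, and it has the form in Lemma S.2. That lemma and Proposition 1 give, for conditional norms,
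$$
n^{1/2}\|T_k\|_4\le Cb^{m-|k|}\,1\{|k|>m-t\}.
$$

If $d\ge2$, use the layers as strata, classified by coordinate, with $M=2sm$. After $d-1$ layers are fixed, the sum of these bounds over the last layer is bounded by a geometric series. Proposition 2, applied to $n^{1/2}T_k$, gives (iii).

If $d=1$, then $T$ is a sum of independent centred terms, one for each permutation. A nonzero term has depth exceeding $m-t$ and involves at most $b^t$ points. It is therefore $O(n^{-1})=o(\rho)$, uniformly for fixed $r$. Lemma S.1 gives (iii). ∎

#### A.3.2. Proof of Lemma S.4 under Condition 2

Put $q=\lfloor m/s\rfloor$. Then $\rho^2$ is comparable to both $nb^{-(2\beta+1)q}$ and $b^{(s-1-2\beta)q}$.

**Step 1: approximation.** Let $F_N^j$ be the identity minus $\mathsf E_N$ acting in coordinate $j$. Suppose that $\phi$ has line variation at most $L$. Along every line in direction $j$,
$$
\sum_I|I|^{-1}\int_I|F_N^j\phi|\le L,\tag{S.6}
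$$
where $I$ runs over the intervals of length $b^{-N}$. Thus $\|F_N^j\phi\|_2^2\le2L\|\phi\|_\infty b^{-N}$.

If $\beta=1$ and $j'\ne j$, Poincaré's inequality gives
$$
\|F_{N'}^{j'}F_N^jf\|\le b^{-N'}\|F_N^j\partial_{j'}f\|.\tag{S.7}
$$
This holds in $L^1$ and $L^2$, on the whole cube or on a grid cube of side $b^{-N'}$.

Let $k_{(1)}\ge k_{(2)}$ be the two largest entries of $k$. It follows that
$$
\|\Delta_kf\|_2^2\le Cb^{-k_{(1)}}\quad(\beta=0),\qquad\|\Delta_kf\|_2^2\le Cb^{-2k_{(1)}-k_{(2)}}\quad(\beta=1).
$$
When $\beta=1$ and $k_{(2)}=0$, only Poincaré's inequality and boundedness of the gradient are needed.

Suppose that $|k|>m-t$, and put $x=k_{(1)}-q$. Then $x>-t/s$, and all entries of $k$ lie in $(q-t-(s-1)x,\ q+x]$. Also $k_{(2)}\ge q-x-t$. There are at most $(sx+t)^s$ shapes with a given $x$, and each satisfies
$$
\|\Delta_kf\|_2^2\le Cb^{-(2\beta+1)q-x}.
$$
Proposition 1 with $r=0$ now gives $ES^2\le C\rho^2$.

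For a fixed integer $K$, put $r=q-t-(s-1)K$ and $r'=q+K$, and set
$$
\tilde f=\sum_{k\in(r,r']^s}\Delta_kf=(\mathsf E_{r'}-\mathsf E_r)^{\otimes s}f.
$$
Every omitted shape with $|k|>m-t$ has $x>K$. Hence
$$
E(S-T)^2\le C\rho^2\sum_{x>K}(sx+t)^sb^{-x},
$$
which proves (i) for large $K$.

**Step 2: normality.** Condition on $\mathcal F_r$. Use as strata the pairs $(j,I)$, where $I$ is an interval of length $b^{-r}$. The randomization of $(j,I)$ consists of all permutations at or below the word of length $r$ that is mapped to $I$. These randomizations are independent, and $M=sb^r$.

For a cube $Q=I_1\times\dots\times I_s$, put $T_Q=\sum_{X_i\in Q}\tilde f(X_i)$. It depends only on the strata $(j,I_j)$. It is centred in each of them, because $\tilde f$ integrates to zero over $I_j$ in coordinate $j$.

Both $r'-r$ and the number of points in $Q$ are bounded in terms of $K$. Moreover, $(\mathsf E_{r'}-\mathsf E_r)(1-\mathsf E_r)=\mathsf E_{r'}-\mathsf E_r$. For every $j$, we therefore have
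$$
b^{\beta q}|T_Q|\le C_K|Q|^{-1}\int_Q|F_r^j\phi|.
$$
Here $\phi=f$ if $\beta=0$. If $\beta=1$, then $\phi=\partial_{j'}f$ for any $j'\ne j$, and we have used (S.7).

By (S.6), these bounds have a bounded sum when $I_j$ varies and the other intervals are fixed. Proposition 2, with $d=s$ and summands $b^{\beta q}T_Q$, proves (iii).

**Step 3: components along the singular surface.** This step concerns only $f$ and the grid, so we may reflect coordinates. Assume that $\nu=-\nabla\psi(z_0)$ has positive entries.

Take $k_j=q-K_1$ for $j<s$, and choose $k_s$ so that $|k|=m+1$. If the constant $K_1$ is large, every $l\in\mathcal L(k)$ satisfies
$$
(b+1)\nu_sb^{-l_s}<\min_{j<s}\nu_jb^{-l_j}.\tag{S.8}
$$
All entries of these shapes differ from $q$ by a bounded amount.

We claim that there are $\lambda,c>0$ such that the following holds for large $m$. For every $l\in\mathcal L(k)$ and every zero $z$ of $\psi$ in a fixed small neighbourhood of $z_0$, some box $B$ of shape $(l_j-1)_j$ lies within distance $\lambda b^{-q}$ of $z$ and satisfies
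$$
\int_B(\Delta_lf)^2\ge cn^{-1}b^{-2\beta q}.\tag{S.9}
$$

To prove this, put $\delta=b^{-l_s}$. Among the boxes of that shape in the column through $z$ in direction $s$, choose one whose lowest corner $z_B$ satisfies
$$
y=\nu\cdot(z-z_B)\in[\nu_s\delta,\ (b+1)\nu_s\delta).
$$
This is possible because consecutive boxes change $y$ by $b\nu_s\delta$. The whole box lies within $O(b^{-q})$ of $z$.

Let $\mathcal D(\phi)$ be the alternating sum of the averages of $\phi$ over the $2^s$ sub-boxes of shape $l$ at the corner $z_B$, whose last digits lie in $\{0,1\}$. This mixed difference annihilates any function that is constant in one coordinate on $B$. Consequently
$$
\mathcal D(f)^2=\mathcal D(\Delta_lf)^2\le C|B|^{-1}\int_B(\Delta_lf)^2 .
$$
Since $s\ge2$, it also annihilates affine functions.

By Condition 2(b), on $B$ the function $f$ is the sum of an affine function, the function $g_1(z_0)\phi_0$, and a remainder, where
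$$
\phi_0(x)=\{y-\nu\cdot(x-z_B)\}_+^\beta .
$$
The mean absolute value of the remainder on $B$ is an arbitrarily small multiple of $b^{-\beta q}$ if the neighbourhood is small and $m$ is large. For $\beta=0$, this uses that the two indicators differ only on a slab of small relative volume.

By (S.8), $\phi_0$ vanishes on all of the $2^s$ sub-boxes except possibly the two whose first $s-1$ last digits are zero. Integrating over the first $s-1$ coordinates gives
$$
|\mathcal D(\phi_0)|=c_{\nu,\beta}\,b^{|l|}\int_0^\delta\Big\{(y-\nu_s\tau)^{s-1+\beta}-(y-\nu_s\tau-\nu_s\delta)_+^{s-1+\beta}\Big\}\,d\tau .
$$
The exponent is at least one and $y\ge\nu_s\delta$. The integrand is therefore at least $\{\nu_s(\delta-\tau)\}^{s-1+\beta}$, so $|\mathcal D(\phi_0)|\ge cb^{-\beta q}$. Since $|B|$ is comparable to $n^{-1}$, (S.9) follows.

**Step 4: conditional variance.** Put $r_0=q-K_0$, where $K_0>K_1+t$ is a large constant. Near $z_0$, the surface $\psi=0$ is a graph $x_s=\varphi(x_1,\dots,x_{s-1})$ with $|\partial_1\varphi|\ge c$.

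Consider a grid cube of side $b^{-r_0}$ in the first $s-1$ coordinates, lying in this neighbourhood. Take the middle half of its central segment in direction 1. Along it, $\varphi$ ranges over an interval of length at least $cb^{-r_0}/2$. For large $K_0$, the segment therefore carries a point of the surface whose distance from the boundary of its $s$-dimensional grid cube exceeds $\lambda b^{-q}$.

Thus at least $cb^{(s-1)r_0}$ cubes $Q$ of side $b^{-r_0}$ contain a box satisfying (S.9) for every $l\in\mathcal L(k)$. By Proposition 1(a) and (c),
$$
\sum_{l\in\mathcal L(k)}E(S_l^2\mid\mathcal F_{r_0})\ge cb^{(s-1)r_0}b^{-2\beta q}\ge c_0\rho^2 .
$$
For large $K$, we have $r\le r_0$ and $\mathcal L(k)\subset(r,r']^s$. Taking conditional expectations given $\mathcal F_r$ and using orthogonality proves (ii). The constant $c_0$ does not depend on $K$. ∎

### A.4. Limit laws and inference

#### A.4.1. Proof of Theorems 1–3

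Apply Lemma S.4 with $\varepsilon=\varepsilon_m$ tending to zero slowly enough, and write $U_m$ for the resulting variable. For each $\theta$,
$$
Ee^{i\theta S/\rho}-Ee^{-\theta^2U_m/2}\to0,\qquad EU_m-ES^2/\rho^2\to0,\qquad U_m\ge c_0.\tag{S.10}
$$
Together with $ES^2\le C\rho^2$, this proves Theorem 1.

For homogeneous nets, $U_m$ is nonrandom by Proposition 1(a) and (b). Since it is bounded away from zero and infinity, (S.10) proves Theorem 2.

In general, $U_m$ has bounded mean and is therefore tight. Pass to a subsequence along which $U_m$ converges in distribution to some $U_\infty\ge c_0$ and $ES^2/\rho^2$ converges to some $V\in[c_0,C]$. Then (S.10) proves Theorem 3, with $\sigma^2=U_\infty/V$. ∎

#### A.4.2. Proof of Corollaries 1 and 2

Let $f$ be a linear combination of $f_0,\dots,f_p$. If $\partial f=0$, then (S.3) and Theorem 1 give $\operatorname{var}\{\hat\mu(f)\}=o(V_n)$.

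Otherwise $d=s$. For homogeneous nets, the braces in (S.5) depend on neither $Q$ nor $f$. Compare (S.5) for $f$ with the same formula for $\prod_j(x_j-1/2)$, whose mixed derivative is one. Letting first $m$ and then $r$ tend to infinity gives
$$
\operatorname{var}\{\hat\mu(f)\}/V_n\to\|\partial f\|_2^2 .
$$
Theorem 2, the Cramér–Wold device and polarization prove Corollary 1.

The standardized error of $f_0$ and $D_n^2$ therefore converge jointly to the corresponding functions of a $\mathcal N(0,\Sigma)$ vector. The limiting acceptance event has positive probability and its boundary has probability zero, so the conditional laws converge. Split the first normal coordinate into its projection on the others and an independent residual. Rotation invariance of the standardized control vector gives Corollary 2. ∎

#### A.4.3. Proof of Proposition 3

Take a $(0,m-1,2)$-net and prefix the digit 0 to each first coordinate. Take two copies of a $(0,m-2,2)$-net and prefix the digit 1 to each first coordinate. Hammersley nets can be used for both parts. In the union, every box with $|k|=m-2$ contains four points, so the union is a $(2,m,2)$-net. Repeated points can be separated by changing digits beyond position $2m$, without affecting the calculation.

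Consider a $(0,m',2)$-net in base 2 and a shape $k$ with positive entries. With $N(x)=\max(2^{m'-x},1)$,
$$
G_k(i)=4N(|k|)-4N(|k|-1)+N(|k|-2)=\chi(|k|-m'),
$$
where $\chi(x)=0$ for $x\le0$, $\chi(1)=2$, and $\chi(x)=1$ for $x\ge2$.

For the combined net and an $r$-deep shape of full support with $r\ge1$, the gain is therefore $\chi(|k|-m)$ in the first part and $2\chi(|k|-m+1)$ in the second. Let $H$ be the half of the square that receives the first part after scrambling. Each half is chosen with probability $1/2$.

Put $h=\partial f=2x_1$. For fixed $r$, (S.5) gives
$$
U\to c_*\Big\{\int_H(h^r)^2+8\int_{H^c}(h^r)^2\Big\},\qquad c_*=\frac1{16}\sum_{x\ge1}\chi(x)4^{-x}.
$$
The integrals of $h^2$ over the two halves are $1/6$ and $7/6$. As $r\to\infty$, the two values in braces tend to $57/6$ and $15/6$, with mean $6$. Lemma S.4(i) and (iii) now give the stated mixture. ∎

#### A.4.4. Proof of Corollary 3

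For homogeneous nets, the $R$ standardized errors converge jointly to independent standard normal variables. The studentized mean therefore converges to Student's law with $R-1$ degrees of freedom.

For general nets, choose a subsequence attaining the lower limit of the coverage, and apply Theorem 3. Along a further subsequence, the errors converge jointly to $(\sigma_1\epsilon_1,\dots,\sigma_R\epsilon_R)$, where all variables are independent and each $\sigma_i\ge c$. Given the scales, the studentized mean has a continuous law. Lemma S.3 bounds its conditional rejection probability by $\alpha$. Averaging over the scales and applying the continuous mapping theorem completes the proof. ∎
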